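\documentclass[graybox, envcountchap]{svmult}

\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bottom]{footmisc}
\usepackage{hyperref}

\begin{document}

\title{Bounding Alternative Theories of Gravity with Single-Parameter Inspiral Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{
Parametrized tests of the inspiral phase supply some of the tightest gravitational-wave (GW) limits on departures from General Relativity (GR). They free one post-Newtonian (PN) coefficient at a time, whereas an alternative theory changes many, and the evidence that their limits still apply has been numerical. In this work, we derive what such a test measures. Under an explicit condition on the waveform model, its expected result is a positive average of a known differential expression in the true dephasing, and the detector affects only the weights. This gives limits on a theory's leading coefficient that hold for every noise curve and for all bounded corrections up to 3.5PN order. For templates truncated at 1.5PN or 2PN order, we obtain the exact worst-case loss of sensitivity. The dipole limit weakens by a factor of at most 1.81 or 1.38, respectively, even if every correction is as large as the leading term, while tests at positive orders can be cancelled by much smaller corrections. We also prove a dipole limit for the full non-spinning 3.5PN phasing, classify the orders that can constrain a theory with aligned spins, and give a necessary condition for a deviation to escape all ten standard tests. We conclude with the limitations of these results.}

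\section{Introduction}
\label{sec:intro}

The inspiral of a compact binary accumulates many cycles in the band of a gravitational-wave (GW) detector, so that its phase is a precise probe of the underlying theory of gravity. Parametrized tests~\cite{Arun,YunesPretorius,Li} exploit this by adding deviations to the coefficients of the post-Newtonian (PN) phase predicted by General Relativity (GR). They are a standard part of the analyses of the LIGO-Virgo-KAGRA (LVK) Collaboration~\cite{GWTC4,GWTC5}. Since freeing all coefficients together leaves each of them essentially unconstrained~\cite{GW150914}, limits are usually quoted for one coefficient at a time.

An alternative theory will modify a whole series of coefficients, most of which have not been calculated. This raises two questions: whether a single-parameter test notices such a modification, and whether its limit applies to the leading coefficient of the theory. The review of Ref.~\cite{Review} answers the first question in the affirmative, but regards the translation to individual theories as out of reach for these tests.

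Both questions have been studied numerically. Injections showed that deviations can be picked up at the wrong PN order~\cite{Sampson,Meidam}. Ref.~\cite{Seymour} traced this to the geometry of the signal manifold, and computed large overlaps between different orders for selected binaries and noise curves. Refs.~\cite{YYP,PNSY} found that higher-order terms have a modest effect on particular dipole limits. The closest earlier work is Ref.~\cite{PerkinsYunes}, which marginalized over such terms with a prior enforcing a PN hierarchy and concluded, from simulated signals, that single-parameter limits are robust. More recently, Refs.~\cite{Rossi,Swain} stressed the errors that can arise when a limit at a single order is mapped onto a theory. To our knowledge, none of this work provides a guarantee covering all detectors and all admissible corrections, or a criterion for when such a guarantee exists.

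Here we provide both, for specified inspiral models. Our main result, Eq.~\eqref{eq:average}, expresses the outcome of a single-parameter test as an average of a function that does not depend on the detector. It makes the translation to a theory possible, and it shows that robustness depends strongly on the PN order. The tools are classical: P\'olya's mean-value theorem~\cite{Polya}, Andr\'eief's identity~\cite{Andreief}, Jacobi's representation of a least-squares fit as an average of interpolants~\cite{Jacobi}, and the theory of Chebyshev systems~\cite{Karlin}. Reading an estimate as an average of the unknown is also familiar from geophysical inversion~\cite{Backus}. Our contribution is their application to tests of GR and the bounds that follow.

We will first derive the averaging formula (Sec.~\ref{sec:single}). We will then use it to bound the leading coefficient of a theory (Sec.~\ref{sec:bounds}), and examine which deviations can go undetected (Sec.~\ref{sec:detection}). Limitations and possible extensions are collected in Sec.~\ref{sec:challenges}. We set $G=c=1$.

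\section{Single-parameter tests}
\label{sec:single}

\subsection{Response to a generic dephasing}
\label{subsec:response}

We consider the dominant harmonic of a quasi-circular inspiral, with amplitude proportional to $f^{-7/6}$ and phase
\begin{equation}
\phi(f)=2\pi f t_c-\phi_c+\frac{3\,\Phi(v)}{128\eta v^5},\qquad
\Phi(v)=\sum_n(\phi_n+\phi_{n\ell}\ln v)\,v^n .
\label{eq:phase}
\end{equation}
Here $v=(\pi Mf)^{1/3}$, $M$ is the detector-frame total mass and $\eta$ is the symmetric mass ratio. The analysis covers a band $I=[v_-,v_+]$, with $v_->0$.

We write any change of the phase as $3u(v)/(128\eta v^5)$, with $M$ and $\eta$ at their true values. The first-order changes produced by the GR parameters span a space $V$ of such functions, of dimension $d$. It contains $v^5$ and $v^8$, which correspond to $\phi_c$ and $t_c$. The test at order $(n/2)$PN adds a free multiple of
\begin{equation}
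e_n=v^n\quad(n\neq5),\qquad e_5=v^5\ln v .
\end{equation}
For phase changes, the noise-weighted inner product of a network with strains $h_i$ and power spectral densities $S_i$ reduces to
\begin{equation}
\langle u,u'\rangle=\int_I u\,u'\,w\,dv,\qquad
w\,dv=4\left(\frac{3}{128\eta v^5}\right)^2\sum_i\frac{|h_i|^2}{S_i}\,df .
\label{eq:inner}
\end{equation}
By a \textit{noise curve} we will mean any integrable $w\geq0$ with positive integral. The overall amplitude is orthogonal to all phase changes and plays no role.

Let $P$ be the projection orthogonal to $V$, and let $u$ be the true deviation from GR. In the linear-signal approximation, with Gaussian noise and flat priors, the estimate $\hat\beta_n$ of the coefficient of $e_n$ is Gaussian, with mean and standard deviation~\cite{CutlerVallisneri,Seymour}
\begin{equation}
\beta_n=\frac{\langle Pe_n,Pu\rangle}{\|Pe_n\|^2},\qquad \sigma_n=\frac{1}{\|Pe_n\|}.
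\label{eq:estimate}
\end{equation}
The norm $\|Pu\|$ is the signal-to-noise ratio (SNR) left after the best GR fit. It determines how well any analysis can distinguish the signal from GR~\cite{Vallisneri}. We will work in this approximation unless stated otherwise.

\subsection{The averaging formula}
\label{subsec:average}

Let $\theta=v\,d/dv$. Suppose that $V$ is the kernel of an operator
\begin{equation}
L=(\theta-\lambda_d)\cdots(\theta-\lambda_1),
\label{eq:L}
\end{equation}
with smooth real functions $\lambda_i(v)$, and that $Le_n$ has no zero in $I$. These conditions involve only the waveform model, and we will verify them for specific models in Sec.~\ref{sec:bounds}. \textit{Then, for every noise curve, there is a probability measure $\nu_n$ on the smallest interval $J$ containing the support of $w$ such that, for all $u\in C^d(I)$,}
\begin{equation}
\beta_n=\int_J\frac{Lu}{Le_n}\,d\nu_n ,
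\label{eq:average}
\end{equation}
\textit{and}
\begin{equation}
\|Pu\|\leq\|Pe_n\|\,\max_J\left|\frac{Lu}{Le_n}\right| .
\label{eq:norm}
\end{equation}

To prove this, we write each factor of $L$ as $E_i\,\theta\,E_i^{-1}$, where $E_i=\exp\int\lambda_i\,dv/v>0$. By Rolle's theorem, each factor reduces the number of zeros of a function by at most one. Two facts follow~\cite{Polya}. First, if $F$ has $d+1$ zeros, then $LF$ vanishes somewhere between the outermost ones. Second, an element $F$ of $V$ with $d$ zeros vanishes identically. Indeed, $(\theta-\lambda_1)F$ vanishes by induction on $d$, so $F$ is a multiple of $E_1$ that has a zero.

Take a basis $g_1,\dots,g_d$ of $V$ and a set $S=\{s_0,\dots,s_d\}$ of distinct points of $J$. Let $\Delta_S(u)$ be the determinant with rows $\big(g_1(s_i),\dots,g_d(s_i),u(s_i)\big)$. If $\alpha e_n+g$ vanishes on $S$ for some $g\in V$, the first fact gives $\alpha=0$ and the second gives $g=0$. Hence $\Delta_S(e_n)\neq0$, and there are unique $r_S\in\mathbb{R}$ and $g\in V$ such that $u-r_Se_n-g$ vanishes on $S$. Cramer's rule and the first fact give
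\begin{equation}
r_S=\frac{\Delta_S(u)}{\Delta_S(e_n)}=\frac{Lu(\xi)}{Le_n(\xi)}\qquad\text{for some }\xi\in J .
\label{eq:meanvalue}
\end{equation}

Next, consider the matrix of inner products between $(g_1,\dots,g_d,u)$ and $(g_1,\dots,g_d,u')$. Let $\Gamma$ be the Gram matrix of the $g_i$, which is invertible by the second fact. Evaluating the determinant of the larger matrix with a Schur complement, and again with Andr\'eief's identity~\cite{Andreief}, we obtain
\begin{equation}
\langle Pu,Pu'\rangle\det\Gamma=\frac{1}{(d+1)!}\int_{J^{d+1}}\Delta_S(u)\,\Delta_S(u')\prod_{i=0}^d w(s_i)\,ds_i .
\label{eq:andreief}
\end{equation}
In particular, $\|Pe_n\|>0$. If $S$ is drawn with probability density proportional to $\Delta_S(e_n)^2\prod_iw(s_i)$, Eq.~\eqref{eq:andreief} gives
\begin{equation}
\beta_n=\mathrm{E}[r_S],\qquad \|Pu\|^2=\|Pe_n\|^2\,\mathrm{E}[r_S^2].
\label{eq:expectation}
\end{equation}
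The second identity and Eq.~\eqref{eq:meanvalue} prove Eq.~\eqref{eq:norm}. The first shows that $\beta_n$ lies between the minimum and the maximum of $Lu/Le_n$ on $J$. Now $\beta_n$ depends on $u$ only through $Lu$, and every continuous function on $J$ has the form $Lu/Le_n$. Thus $\beta_n$ is a positive, normalized linear functional of this ratio, and the Riesz representation theorem yields Eq.~\eqref{eq:average}.

The formula also determines the worst case exactly. If $w$ is concentrated near a point $v_0$, then $\beta_n$ tends to $Lu(v_0)/Le_n(v_0)$. \textit{The values of $\beta_n$ over all noise curves therefore have as their closure the range of $Lu/Le_n$ on $I$.} Restricting to strictly positive $w$ does not change this, because Eq.~\eqref{eq:estimate} is continuous under the addition of a small constant to $w$.

\subsection{Additional parameters and multiple events}
\label{subsec:extra}

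A realistic analysis has more parameters than those for which one has checked Eq.~\eqref{eq:L}. Let us add arbitrary further parameters, affecting the phase or the amplitude, and suppose that they increase the error from $\sigma_n$ to $D\sigma_n$. Denote the new projection by $P'$ and the new mean by $\beta_n'$. \textit{If $|Lu/Le_n-\beta|\leq\epsilon|\beta|$ throughout $I$, then}
\begin{equation}
|\beta_n'-\beta|\leq D\,\epsilon\,|\beta| .
\label{eq:extra}
\end{equation}
Indeed, the Cauchy--Schwarz inequality bounds the left-hand side by $\|P'(u-\beta e_n)\|/\|P'e_n\|$. The numerator is at most $\|P(u-\beta e_n)\|$, which is at most $\epsilon|\beta|\,\|Pe_n\|$ by Eq.~\eqref{eq:norm}. The denominator equals $\|Pe_n\|/D$.

If several events share the same $\beta$, multiplying their likelihoods gives the mean of their estimates weighted by $\sigma_n^{-2}$. Any bound on $|\beta_n-\beta|$ that holds for each event thus holds for the catalogue, even when the higher-order terms differ between events.

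\section{Bounds on alternative theories}
\label{sec:bounds}

Consider a theory whose first correction appears at order $n$, followed by unknown terms up to 3.5PN order:
\begin{equation}
u=\beta\Big(e_n+\sum_{j=1}^{7-n}c_j\,e_{n+j}\Big),\qquad |c_j|\leq v_*^{-j}.
\label{eq:class}
\end{equation}
The velocity $v_*$ limits the growth of the coefficients, in the spirit of the prior of Ref.~\cite{PerkinsYunes}. We will call such a series \textit{admissible}, and define $x_\pm=v_\pm/v_*$. For $\beta\neq0$, the ratio $R=\beta_n/\beta$ is the fraction of the leading coefficient that the test recovers.

\subsection{Templates truncated at 1.5PN and 2PN order}
\label{subsec:truncated}

We start with two standard models~\cite{CutlerFlanagan,PoissonWill}. In model I, the phase is kept to 1.5PN order, with free masses and a free spin-orbit term. In model II, it is kept to 2PN order, and the spin-spin term is also free. The 0PN coefficient fixes the chirp mass, the 1PN coefficient then fixes $\eta$, and the remaining coefficients vary independently. Hence $V$ is spanned by the powers $v^k$ with $k$ in
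\begin{equation}
\Lambda_{\rm I}=\{0,2,3,5,8\},\qquad \Lambda_{\rm II}=\{0,2,3,4,5,8\}.
\end{equation}
In either model, $L=\ell(\theta)$ with $\ell(k)=\prod_{\lambda\in\Lambda}(k-\lambda)$. This gives $Le_k=\ell_kv^k$, where $\ell_k=\ell(k)$ for $k\neq5$ and $\ell_5=\ell'(5)=-90$. For every order with $\ell_n\neq0$, Eq.~\eqref{eq:average} becomes
\begin{equation}
R=1+\sum_{j=1}^{7-n}c_j\,\frac{\ell_{n+j}}{\ell_n}\int v^j\,d\nu_n .
\label{eq:R}
\end{equation}
The effect of the unknown terms is therefore governed by the polynomial
\begin{equation}
Q_n(x)=\sum_{j=1}^{7-n}\left|\frac{\ell_{n+j}}{\ell_n}\right|x^j ,
\end{equation}
which is listed in Table~\ref{tab:Q}. We obtain the following three statements.

\begin{enumerate}
\item[(a)] \textit{If $Q_n(x_+)<1$, then for every noise curve and every admissible series the limit}
\begin{equation}
|\beta|\leq\frac{|\hat\beta_n|+\zeta\sigma_n}{1-Q_n(x_+)}
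\label{eq:limit}
\end{equation}
\textit{holds with at least the probability that a standard normal variable lies in $[-\zeta,\zeta]$.}
\item[(b)] \textit{The factor in Eq.~\eqref{eq:limit} is the exact worst-case loss of sensitivity. With the infimum taken over noise curves and admissible series,}
\begin{equation}
\inf\frac{\|Pu\|}{|\beta|/\sigma_n}=\max\{0,\,1-Q_n(x_+)\}.
\label{eq:optimal}
\end{equation}
\item[(c)] \textit{If $Q_n(x_-)\geq1$, then for every noise curve there is an admissible series for which $\beta_n=0$, whatever the value of $\beta$.}
\end{enumerate}

To derive them, set $\bar Q=\int Q_n(v/v_*)\,d\nu_n$, which lies between $Q_n(x_-)$ and $Q_n(x_+)$. Eq.~\eqref{eq:R} gives $|R-1|\leq\bar Q$. Thus $|\beta_n|\geq|\beta|\,[1-Q_n(x_+)]$, while $|\beta_n|\leq|\hat\beta_n|+\zeta\sigma_n$ with the stated probability. This proves (a). For $0\leq t\leq1$, the admissible choice $c_j=-t\,v_*^{-j}\,\mathrm{sgn}(\ell_{n+j}/\ell_n)$ gives
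\begin{equation}
\frac{Lu}{Le_n}=\beta\,[1-t\,Q_n(v/v_*)],\qquad R=1-t\bar Q .
\end{equation}
Taking $t=1/\bar Q$ proves (c). The lower bound in (b) follows from $\|Pu\|\geq|\beta_n|/\sigma_n$, which is the Cauchy--Schwarz inequality. For the upper bound, take $t=\min\{1,1/Q_n(x_+)\}$, concentrate $w$ near $v_+$ and apply Eq.~\eqref{eq:norm}.

Note that Eq.~\eqref{eq:optimal} concerns the full residual SNR. In the worst case, the sensitivity lost in Eq.~\eqref{eq:limit} cannot be recovered by a multi-parameter analysis, or even by one that knows all the $c_j$.

\begin{table}[t]
\caption{The polynomials $Q_n$ and the positive roots $x_c$ of $Q_n(x)=1$, rounded down. The limit of Eq.~\eqref{eq:limit} holds for all noise curves when $x_+<x_c$. When $x_-$ exceeds the root, the test can be cancelled for any noise curve.}
\label{tab:Q}
\begin{center}
\begin{tabular}{llll}
\hline
Model & Test & $Q_n(x)$ & $x_c$\\
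\hline
I & $-1$PN & $(648x+56x^3+32x^6+90x^7+144x^8+280x^9)/2800$ & 1.16\\
I & $0.5$PN & $(32x^3+90x^4+144x^5+280x^6)/56$ & 0.63\\
I & $2$PN & $(90x+144x^2+280x^3)/32$ & 0.23\\
I & $2.5$PN (log) & $(144x+280x^2)/90$ & 0.36\\
I & $3$PN & $280x/144$ & 0.51\\
II & $-1$PN & $(3240x+168x^3+90x^7+288x^8+840x^9)/16800$ & 1.30\\
II & $0.5$PN & $(90x^4+288x^5+840x^6)/168$ & 0.69\\
II & $2.5$PN (log) & $(288x+840x^2)/90$ & 0.19\\
II & $3$PN & $840x/288$ & 0.34\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:Q} shows a marked difference between orders. The dipole test is protected, because the terms following $v^{-2}$ lie at or near the zeros of $\ell$ and are largely absorbed by the masses and spins. Even at $x_+=1$, where each power-law correction may equal the leading term at the top of the band, we have $Q_{-2}=25/56$ in model I and $Q_{-2}=4626/16800$ in model II. The limit then weakens by a factor of at most $1.81$ and $1.38$, respectively.

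At positive orders, it is the leading term that is largely absorbed, and the corrections are amplified relative to it. Take $v_*=1/2$, a restriction on the $c_j$ which the GR coefficient $\phi_2$ already exceeds. A binary with $M\geq6M_\odot$ observed from $20$~Hz has $x_->0.24$. By (c), the 2PN test of model I can then be cancelled exactly, for every detector. This does not contradict Ref.~\cite{PerkinsYunes}, which averaged over a prior on the corrections. It shows that the robustness found there need not hold for each theory in an admissible class.

In these two models, the bounds on the bias extend beyond the linear approximation. For noise-free data, maximizing the likelihood amounts to maximizing $\int\sum_i|h_i|^2S_i^{-1}\cos\Delta\,df$, where $\Delta(f)$ is the phase difference between signal and template. The template phase is linear in its free coefficients. At an interior maximum, the stationarity conditions are therefore the least-squares equations with $w$ replaced by $w\sin\Delta/\Delta$. If $|\Delta|<\pi$ across the band, this is just another noise curve. Hence the exact best-fit coefficient of $e_n$ also lies in the range of $Lu/Le_n$.

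\subsection{The dipole test with the 3.5PN phasing}
\label{subsec:dipole}

We now turn to the complete 3.5PN phase of a non-spinning binary~\cite{Buonanno}, with free parameters $(t_c,\phi_c,M,\eta)$. Here $V$ is no longer spanned by powers of $v$. \textit{For all mass ratios, all bands $I\subseteq[0.1,0.4]$ and all noise curves, Eq.~\eqref{eq:average} holds for the dipole test, and every admissible series satisfies $|R-1|\leq\epsilon(x_+)$, where}
\begin{align}
\epsilon(x)={}&0.371x+0.126x^2+0.193x^3+0.191x^4+0.127x^5\nonumber\\
&+0.052x^6+0.043x^7+0.057x^8+0.092x^9 .
\label{eq:epsilon}
\end{align}
\textit{If some $c_j$ is known to vanish, the term in $x^j$ can be dropped.}

To prove this, we first remove $t_c$ and $\phi_c$ by forming $T=(\theta-5)(\theta-8)\Phi/40$. With $\gamma_E$ denoting Euler's constant, the phase of Ref.~\cite{Buonanno} gives
\begin{align}
T={}&1+\Big(\tfrac{743}{336}+\tfrac{11}{4}\eta\Big)v^2-4\pi v^3
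+\Big(\tfrac{3058673}{1016064}+\tfrac{5429}{1008}\eta+\tfrac{617}{144}\eta^2\Big)v^4\nonumber\\
&-\Big(\tfrac{7729}{672}-\tfrac{13}{8}\eta\Big)\pi v^5
+\Big[-\tfrac{10817850546611}{93884313600}+\tfrac{32}{3}\pi^2+\tfrac{1712}{105}(\gamma_E+\ln4v)\nonumber\\
&+\Big(\tfrac{3147553127}{12192768}-\tfrac{451}{48}\pi^2\Big)\eta-\tfrac{15211}{6912}\eta^2+\tfrac{25565}{5184}\eta^3\Big]v^6\nonumber\\
&-\Big(\tfrac{15419335}{1016064}+\tfrac{75703}{6048}\eta-\tfrac{14809}{3024}\eta^2\Big)\pi v^7 .
\end{align}
Varying $M$ and $\eta$ in Eq.~\eqref{eq:phase} produces $(\theta-5)\Phi$ and $(\eta\partial_\eta-1)\Phi$, up to constant factors. The operator $(\theta-5)(\theta-8)$ therefore maps $V$ onto the span of
\begin{align}
A&=T-\tfrac15\theta T=1+\sum_{k=2}^7a_kv^k-\kappa v^6\ln4v,\nonumber\\
B&=\eta\partial_\eta T-\tfrac15\theta T=\sum_{k=2}^7b_kv^k-6\kappa v^6\ln4v,
\end{align}
where $\kappa=1712/525$. Each coefficient is monotonic for $0\leq\eta\leq1/4$. Evaluating them at the end points gives Table~\ref{tab:ab}.

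\begin{table}[h]
\caption{Values or enclosing intervals of the coefficients of $A$ and $B$, for $0\leq\eta\leq1/4$.}
\label{tab:ab}
\begin{center}
\begin{tabular}{ccc}
\hline
$k$ & $a_k$ & $b_k$\\
\hline
2 & $[1.326,\,1.740]$ & $[-0.885,\,-0.472]$\\
3 & $-8\pi/5$ & $12\pi/5$\\
4 & $[0.602,\,0.925]$ & $[-2.41,\,-1.81]$\\
5 & $0$ & $7729\pi/672$\\
6 & $[-11.42,\,-3.15]$ & $[-10.86,\,-2.61]$\\
7 & $[19.07,\,22.62]$ & $[66.74,\,71.26]$\\
\hline
\end{tabular}
\end{center}
\end{table}

We need to control the second-order operator that annihilates $A$ and $B$. Let $F_0(k)=1$, $F_1(k)=k$ and $F_2(k)=k(k-3)$, and define $A_m=F_m(\theta)A$ and $B_m=v^{-2}F_m(\theta)B$. Explicitly,
\begin{align}
A_0&=1+a_2v^2+a_3v^3+a_4v^4+G_0v^5, & B_0&=b_2+b_3v+b_4v^2+H_0v^3,\nonumber\\
A_1&=2a_2v^2+3a_3v^3+4a_4v^4+G_1v^5, & B_1&=2b_2+3b_3v+4b_4v^2+H_1v^3,\nonumber\\
A_2&=-2a_2v^2+4a_4v^4+G_2v^5, & B_2&=-2b_2+4b_4v^2+H_2v^3,
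\end{align}
with
\begin{align}
G_m&=\big[F_m(6)(a_6-\kappa\ln4v)-\kappa F_m'(6)\big]v+F_m(7)a_7v^2,\nonumber\\
H_m&=F_m(5)b_5+\big[F_m(6)(b_6-6\kappa\ln4v)-6\kappa F_m'(6)\big]v+F_m(7)b_7v^2 .
\end{align}
Inserting Table~\ref{tab:ab} and the inequalities $v-1/4\leq v\ln4v\leq4v^2-v$, we find
\begin{equation}
\begin{array}{rcl}
-8.16v+6.02v^2 &\leq G_0, &\\
-52.22v+55.22v^2 &\leq G_1\leq& 4.9-41.7v+158.4v^2,\\
-176.3v+299.1v^2 &\leq G_2\leq& 14.7-144.7v+633.4v^2,\\
36.13+8.7v-11.6v^2 &\leq H_0\leq& 41.1-22.1v+71.3v^2,\\
180.6+32.6v-2.4v^2 &\leq H_1\leq& 210.1-152.6v+498.9v^2,\\
361.3-19.4v+459.9v^2 &\leq H_2\leq& 449.4-575.2v+1995.3v^2 .
\end{array}
\end{equation}
On $[0.1,0.4]$, these quadratics give
\begin{align}
&G_0\geq-2.4,\qquad G_1\in[-12.1,13.6],\qquad G_2\in[-26,58.2],\nonumber\\
&H_0\in[36,44],\qquad H_1\in[180,229],\qquad H_2\in[361,539].
\end{align}
It follows that, on the same interval,
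\begin{align}
B_1&\geq-1.77+22.6v-9.64v^2+180v^3>0,\nonumber\\
B_1+3B_0&\geq-4.43+45.2v-16.9v^2+288v^3>0,\nonumber\\
4B_1-B_2&\geq-8.85+90.4v-29v^2+181v^3>0,\nonumber\\
B_1-3B_0&\geq0.47-2.41v^2>0,\nonumber\\
2B_2-B_1&\geq2.83-22.62v+396v^3>0 .
\end{align}
The first three cubics are increasing and positive at $v=0.1$. In the last line we used $9.64v^2\leq96.4v^3$, and the resulting cubic has a minimum above $0.7$. On $[0.15,0.4]$ we also have
\begin{align}
B_0&\geq-0.885+7.53v-2.41v^2+36v^3>0,\nonumber\\
2.1B_1-B_2&\geq-5.49+47.5v-10.7v^2-161v^3>0 .
\end{align}
Here the first cubic is increasing, the second is concave, and both are positive at the end points. Setting $y=B_2/B_1$ and $z=B_0/B_1$, we have shown that
\begin{equation}
\tfrac12\leq y\leq4,\quad |z|\leq\tfrac13;\qquad y\leq2.1,\quad z\geq0\quad\text{for }v\geq0.15 .
\label{eq:yz}
\end{equation}
In the same way,
\begin{align}
A_0&\geq1+v^2(1.326-5.03v+0.6v^2-2.4v^3)\geq0.88,\nonumber\\
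A_1&\geq v^2(2.652-15.08v+2.4v^2-12.1v^3)\geq-0.61,\nonumber\\
A_1&\leq v^2(3.48-11.4v)\leq0.05,\nonumber\\
A_2&\geq v^2(-3.48+2.4v^2-26v^3)\geq-0.77,\nonumber\\
A_2&\leq v^2(-2.652+3.7v^2+58.2v^3)\leq0.27 .
\label{eq:Abounds}
\end{align}
The third line uses $3.7v^2+13.6v^3\leq3.66v$, and its maximum is at $v\simeq0.2$. In the other lines, the bracket is monotonic and the extreme value is reached at $v=0.4$. The second line also shows that $A_1\geq0$ for $v\leq0.15$.

Thus $A_1$ can be negative only where $z\geq0$ and $y\leq2.1$. Eqs.~\eqref{eq:yz} and~\eqref{eq:Abounds} then give
\begin{equation}
\omega\equiv A_0-A_1z\geq A_0-0.017\geq0.863,\qquad \frac{A_0}{\omega}\leq1.02,\qquad -1.281\leq A_1y\leq0.2 .
\end{equation}
In particular, both $A$ and the Wronskian $W=A\,\theta B-B\,\theta A=v^2B_1\omega$ are positive. The operator annihilating $A$ and $B$ consequently factorizes as
\begin{equation}
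\theta^2-p\theta+q=\Big(\theta-\frac{\theta W}{W}+\frac{\theta A}{A}\Big)\Big(\theta-\frac{\theta A}{A}\Big),
\end{equation}
and $L=(\theta^2-p\theta+q)(\theta-5)(\theta-8)$ has the form of Eq.~\eqref{eq:L}, with kernel $V$. Solving $A_2-(p-3)A_1+qA_0=0$ together with the same equation for the $B_m$, we obtain
\begin{equation}
p=3+\frac{A_0y-A_2z}{\omega}\in[3,\,7.4],\qquad q=\frac{A_1y-A_2}{\omega}\in[-1.8,\,1.2].
\label{eq:pq}
\end{equation}

Finally,
\begin{equation}
Le_k=(k-5)(k-8)(k^2-pk+q)\,v^k\quad(k\neq5),\qquad Le_5=-3(25-5p+q)\,v^5 .
\label{eq:Lek}
\end{equation}
Hence $Le_{-2}=70(4+2p+q)v^{-2}$ is positive, and Eq.~\eqref{eq:average} applies. Each ratio $v^{-j}Le_{j-2}/Le_{-2}$ is a linear-fractional function of $(p,q)$ with a positive denominator. Its largest modulus on the rectangle~\eqref{eq:pq} is therefore attained at a corner. For $j=1,\dots,9$, these maxima are $1/70$ times
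\begin{equation}
\tfrac{54\cdot9.6}{20},\ \ \tfrac{40\cdot1.8}{8.2},\ \ \tfrac{28\cdot8.2}{17},\ \ \tfrac{18\cdot12.6}{17},\ \ \tfrac{10\cdot15}{17},\ \ \tfrac{4\cdot15.4}{17},\ \ 3,\ \ \tfrac{2\cdot16.2}{8.2},\ \ \tfrac{2\cdot26.2}{8.2}.
\end{equation}
Rounding upwards gives the coefficients in Eq.~\eqref{eq:epsilon}. Thus $|Lu/Le_{-2}-\beta|\leq\epsilon(x_+)|\beta|$ throughout $I$, which completes the proof.

Eq.~\eqref{eq:limit} now holds with $\epsilon$ in place of $Q_n$. For $v_*=1/2$ and a band extending to $v_+=0.4$, just below the Schwarzschild innermost stable circular orbit, $\epsilon\leq0.641$ and the dipole limit weakens by a factor of at most $2.8$. If the $-0.5$PN term is absent, as in Einstein-scalar-Gauss-Bonnet gravity~\cite{Swain}, then $\epsilon\leq0.344$ and the factor is at most $1.53$. For $v_+=0.2$, the corresponding bounds on $\epsilon$ are $0.19$ and $0.04$. If the same binary is analysed with free spins or other additional parameters, Eq.~\eqref{eq:extra} replaces $\epsilon$ by $D\epsilon$.

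\subsection{Binaries with aligned spins}
\label{subsec:aligned}

For the full 3.5PN phase with two free aligned spins~\cite{Mishra}, we can determine which orders are able to constrain a theory in the weak-field limit. Fix generic values of the mass ratio and spins.

\begin{enumerate}
\item[(a)] \textit{For $n\in\{0,2,3,4\}$, there is a PN series with leading term $\beta v^n$ that leaves no residual, for any total mass and any noise curve.}
\item[(b)] \textit{For every other integer $n\leq7$, and any fixed series $u=\beta e_n+O(v^{n+1}|\ln v|^m)$, we have $\beta_n\to\beta$ as $M\to0$ with the frequency band and detector held fixed.}
\end{enumerate}

Consider the Jacobian of the coefficients of $f^{-5/3}$, $f^{-1}$, $f^{-2/3}$ and $f^{-1/3}$ with respect to the masses and the spins $\chi_1,\chi_2$. It is block triangular, since the first two coefficients do not involve the spins. The mass block is invertible for unequal masses, because $b_2\neq0$. For equal masses, the spin terms in $\phi_3$ and $\phi_4$ are~\cite{Mishra}
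\begin{equation}
\tfrac{47}{3}(\chi_1+\chi_2),\qquad -\tfrac{5}{32}\big[81(\chi_1^2+\chi_2^2)+158\chi_1\chi_2\big],
\end{equation}
whose Jacobian is a non-zero multiple of $\chi_1-\chi_2$. By analyticity, the spin block is invertible for generic parameters. As GR has no 0.5PN term, $V$ then has a basis consisting of $v^5$, $v^8$ and
\begin{equation}
g_k=v^k+O(v^5\ln v),\qquad k=0,2,3,4 .
\end{equation}
Taking $u=\beta g_n$ proves (a). Such series are instances of stealth bias~\cite{VallisneriYunes}.

For (b), write $v=st$, with $t=(f/f_0)^{1/3}$, $s=(\pi Mf_0)^{1/3}$ and a fixed reference frequency $f_0$. As a function of $t$, the weight in Eq.~\eqref{eq:inner} depends on $M$ only through a constant factor, which cancels in $\beta_n$. As $s\to0$, the functions $s^{-k}g_k$ tend uniformly to $t^k$, so $P$ tends to the projection of model II. Modulo $t^5\in V$, the functions $s^{-n}e_n$ and $s^{-n}u$ tend to $e_n(t)$ and $\beta e_n(t)$. The limiting projection does not annihilate $e_n(t)$, and Eq.~\eqref{eq:estimate} gives $\beta_n\to\beta$.

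A limit at 0PN, 1PN, 1.5PN or 2PN order thus always rests on information about the theory's higher-order terms, however weak the field. At the remaining orders, the effect of those terms disappears in the early inspiral.

\section{Detection of generic deviations}
\label{sec:detection}

Let us return to the question of whether a deviation is noticed at all, assuming in this section that $w>0$ almost everywhere in $I$. Under the conditions of Sec.~\ref{subsec:average}, \textit{if $Lu$ does not change sign and is not identically zero, then $\beta_n$ is non-zero and has the sign of $Lu/Le_n$.} Indeed, by Eq.~\eqref{eq:meanvalue} no $r_S$ has the opposite sign. Moreover, $r_S\neq0$ whenever $S$ lies in an interval on which $Lu\neq0$, and such sets have positive probability in Eq.~\eqref{eq:expectation}.

In models I and II, a deviation $\beta e_k$ with $\ell_k\neq0$ is therefore registered by every non-degenerate test, with the sign of $\beta\ell_k/\ell_n$. In the setting of Sec.~\ref{subsec:dipole}, Eqs.~\eqref{eq:pq} and~\eqref{eq:Lek} show that the dipole test registers every power law of order $k\leq-1$ with the correct sign. It registers 0.5PN and 1PN deviations with the opposite sign.

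For sums of powers, we saw in Sec.~\ref{subsec:truncated} that an individual test can be blind. A guarantee survives for the ten standard inspiral tests~\cite{Review} taken together, namely those of
\begin{equation}
v^{-2},\ 1,\ v,\ v^2,\ v^3,\ v^4,\ v^5\ln v,\ v^6,\ v^6\ln v,\ v^7 .
\end{equation}
Consider any model whose phase contains only the terms present in the 3.5PN GR series, with arbitrary dependence on masses, spins or other parameters. Its space $V$ lies in the kernel of
\begin{equation}
L_*=\theta(\theta-2)(\theta-3)(\theta-4)(\theta-5)^2(\theta-6)^2(\theta-7)(\theta-8).
\end{equation}
\textit{If a smooth deviation $u\notin V$ produces no response in any of the ten tests, then $L_*u$ changes sign at least twice in $I$.}

To see this, note that $Pu$ is then orthogonal to the ten test functions, as well as to $v^5$ and $v^8$. These functions span the kernel of $(\theta+2)(\theta-1)L_*$, which is a twelve-dimensional Chebyshev space by the argument of Sec.~\ref{subsec:average}. A non-zero continuous function orthogonal to such a space has at least twelve sign changes~\cite{Karlin}; otherwise, the space would contain a function changing sign at exactly the same points. Each of the ten factors of $L_*$ removes at most one sign change, so $L_*Pu=L_*u$ retains at least two.

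A sum of two powers changes sign at most once. Consequently, a deviation made of arbitrary changes to the GR coefficients and up to two additional powers of $v$ is either exactly degenerate with the GR parameters, or visible to at least one test at sufficiently high SNR.

\section{Challenges and future prospects}
\label{sec:challenges}

The results above replace case-by-case evidence with statements that hold for every detector. Within the models considered, a single-parameter dipole limit becomes a limit on a whole class of theories, at a known and moderate cost. At positive orders, the same step requires much stronger control of the higher-order terms, and it is impossible without such control at the orders absorbed by the masses and spins.

These are analytic results, and we have not derived a new limit from LVK data. The confidence statements rely on the linear-signal approximation and ignore the physical boundaries on $\eta$ and the spins, which can matter at present SNRs. The factors are sharp only for models I and II. For the 3.5PN phase, we have an upper bound for non-spinning sources, and its extension through Eq.~\eqref{eq:extra} is useful only when $D\epsilon<1$. For spinning sources at that order, the bias result is asymptotic. Corrections beyond 3.5PN order, or further logarithmic terms, would add to $Q_n$ and lower $x_c$. Merger and ringdown, and the tapering of the deviation used in some implementations~\cite{Mehta}, lie outside our calculation.

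The worst cases are also reached with narrow-band noise, so that the bias in an actual detector may be much smaller. Eq.~\eqref{eq:average} itself is not tied to a PN model. For a calibrated inspiral phase, one would need to check the factorization~\eqref{eq:L} and the sign of $Le_n$ over the band of interest. Wherever these conditions hold, the range of $Lu/Le_n$ bounds the bias for present, third-generation and space-based detectors alike.

\begin{thebibliography}{99}

\bibitem{Arun} K.~G.~Arun, B.~R.~Iyer, M.~S.~S.~Qusailah and B.~S.~Sathyaprakash, Class. Quantum Grav. \textbf{23}, L37 (2006).

\bibitem{YunesPretorius} N.~Yunes and F.~Pretorius, Phys. Rev. D \textbf{80}, 122003 (2009).

\bibitem{Li} T.~G.~F.~Li \textit{et al.}, Phys. Rev. D \textbf{85}, 082003 (2012).

\bibitem{GWTC4} LIGO Scientific, Virgo and KAGRA Collaborations, \textit{GWTC-4.0: Tests of General Relativity. II. Parameterized Tests}, arXiv:2603.19020.

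\bibitem{GWTC5} LIGO Scientific, Virgo and KAGRA Collaborations, \textit{GWTC-5.0: Tests of General Relativity}, arXiv:2607.19293.

\bibitem{GW150914} B.~P.~Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 221101 (2016).

\bibitem{Review} M.~Colleoni, N.~V.~Krishnendu, P.~Mourier, S.~Bera and X.~Jim\'enez-Forteza, \textit{Testing Gravity with Binary Black Hole Gravitational Waves}, arXiv:2403.07682.

\bibitem{Sampson} L.~Sampson, N.~Cornish and N.~Yunes, Phys. Rev. D \textbf{87}, 102001 (2013).

\bibitem{Meidam} J.~Meidam \textit{et al.}, Phys. Rev. D \textbf{97}, 044033 (2018).

\bibitem{Seymour} B.~C.~Seymour, J.~Golomb and Y.~Chen, \textit{Inspiral tests of general relativity and waveform geometry}, arXiv:2602.17524.

\bibitem{YYP} N.~Yunes, K.~Yagi and F.~Pretorius, Phys. Rev. D \textbf{94}, 084002 (2016).

\bibitem{PNSY} S.~E.~Perkins, R.~Nair, H.~O.~Silva and N.~Yunes, Phys. Rev. D \textbf{104}, 024060 (2021).

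\bibitem{PerkinsYunes} S.~Perkins and N.~Yunes, \textit{Are Parametrized Tests of General Relativity with Gravitational Waves Robust to Unknown Higher Post-Newtonian Order Effects?}, Phys. Rev. D \textbf{105}, 124047 (2022), arXiv:2201.02542.

\bibitem{Rossi} D.~Rossi, L.~Gualtieri and T.~P.~Sotiriou, \textit{Semi-agnostic inspiral modeling: the massless scalar case at leading post-Newtonian order}, arXiv:2610.36037.

\bibitem{Swain} S.~Swain and G.~Pratten, \textit{Constraining Einstein scalar Gauss Bonnet with Population Inference and Single Events}, arXiv:2612.13577.

\bibitem{Polya} G.~P\'olya, Trans. Amer. Math. Soc. \textbf{24}, 312 (1922).

\bibitem{Andreief} C.~Andr\'eief, M\'em. Soc. Sci. Phys. Nat. Bordeaux (3) \textbf{2}, 1 (1886).

\bibitem{Jacobi} C.~G.~J.~Jacobi, J. Reine Angew. Math. \textbf{22}, 285 (1841).

\bibitem{Karlin} S.~Karlin and W.~J.~Studden, \textit{Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966).

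\bibitem{Backus} G.~Backus and F.~Gilbert, Geophys. J. R. Astron. Soc. \textbf{16}, 169 (1968).

\bibitem{CutlerVallisneri} C.~Cutler and M.~Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).

\bibitem{Vallisneri} M.~Vallisneri, Phys. Rev. D \textbf{86}, 082001 (2012).

\bibitem{CutlerFlanagan} C.~Cutler and \'E.~E.~Flanagan, Phys. Rev. D \textbf{49}, 2658 (1994).

\bibitem{PoissonWill} E.~Poisson and C.~M.~Will, Phys. Rev. D \textbf{52}, 848 (1995).

\bibitem{Buonanno} A.~Buonanno, B.~R.~Iyer, E.~Ochsner, Y.~Pan and B.~S.~Sathyaprakash, Phys. Rev. D \textbf{80}, 084043 (2009).

\bibitem{Mishra} C.~K.~Mishra, A.~Kela, K.~G.~Arun and G.~Faye, Phys. Rev. D \textbf{93}, 084054 (2016).

\bibitem{VallisneriYunes} M.~Vallisneri and N.~Yunes, Phys. Rev. D \textbf{87}, 102002 (2013).

\bibitem{Mehta} A.~K.~Mehta, A.~Buonanno, R.~Cotesta, A.~Ghosh, N.~Sennett and J.~Steinhoff, Phys. Rev. D \textbf{107}, 044020 (2023).

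\end{thebibliography}

\end{document}
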